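# Sharp recurrence bounds for the Sturmian Kari–Culik tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Siefken bounded the size of a window that must contain every $m\times n$ pattern of the Sturmian Kari–Culik tilings. We determine the optimal width, which is $\asymp \kappa^{2m}n$ with $\kappa=3^{\log 2/\log 6}$. We also determine the optimal height, in terms of the rotation by $\log 2/\log 6$. For square patterns both optima are attained together, up to subexponential factors. Hence the repetitivity function satisfies $\liminf R(n)^{1/n}=\kappa^2$ and $\limsup R(n)^{1/n}=\kappa^{\max(2,\mu-1)}$, where $\mu$ is the irrationality exponent of $\log 3/\log 2$. We also prove unique ergodicity and correct the statement of Siefken's minimality theorem.

## 1. Introduction

Consider tilings of the plane by the 13 Wang tiles of Kari and Culik [3, 6], recalled in §2. Following Siefken [8], let $KC$ be the set of tilings in which the labels on each horizontal line form a limit of sequences
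$$\big(\lfloor \alpha(i+1)+t\rfloor-\lfloor \alpha i+t\rfloor\big)_{i\in\mathbb Z}.$$
Rational $\alpha$ is allowed. The average label on a line is its *slope*. Let $X\subset KC$ be the closure of the set of tilings in $KC$ with irrational slopes.

An $m\times n$ pattern has $m$ rows and $n$ columns. The *repetitivity function* $R(n)$ is the least $R$ such that every $R\times R$ window of every tiling in $X$ contains every $n\times n$ pattern of $X$. Put
$$\theta=\frac{\log 2}{\log 6},\qquad \kappa=3^{\theta}=2^{1-\theta}=1.5295\ldots,\qquad Q=\kappa^m .$$
Let $\mu$ be the irrationality exponent of $\theta$, which equals that of $\log3/\log2$.

### Previous results

Siefken [8] parametrized the tilings with irrational slopes by a skew product, and gave a minimality theorem with explicit bounds. For large $m+n$, his bounds say that every $m\times n$ pattern occurs in every window of
$$\text{width } 6^{5m+3}n^4\qquad\text{and height } 6^{34.464m+25}n^{34.464}.$$
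These results are stated for $KC$, but must be read as results about $X$; see Theorem 4. All references to [8] are to the arXiv version.

His height is essentially $(6^{4m}n^4)^{\mu}$, evaluated with Rhin's bound $\mu\le 8.616$. I know of no later improvement of his argument, but the bound on $\mu$ has improved.

* Bondareva, Luchin and Salikhov [1, Theorem 1] proved that $|h+h_1\log 2+h_2\log 3|>H^{-4.116201}$ for integers $h,h_1,h_2$ with $H=\max(|h_1|,|h_2|)$ sufficiently large. Hence $\mu\le 5.116201$.
* An October 2026 preprint of Chudnovsky [2] gives $\mu\le3$.

With these inputs, Siefken's argument gives $R(n)\le 6^{20.47n}$ and $R(n)\le 6^{(12+o(1))n}$ respectively, for large $n$. Even $\mu=2$ would give only $6^{(8+o(1))n}$.

### New results

Let $D(\varepsilon)$ be the least $D\ge1$ such that the points $0,\theta,\dots,(D-1)\theta$ meet every open arc of length $\varepsilon$ in $\mathbb R/\mathbb Z$. We set $D(\varepsilon)=1$ for $\varepsilon>1$. This function is non-increasing, and $1/\varepsilon\le D(\varepsilon)\le \varepsilon^{-(\mu-1)-o(1)}$ as $\varepsilon\to0$ (see §7). The letters $c,C$ and all implied constants denote positive absolute constants.

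**Theorem 1 (upper bounds).** Let $m,n\ge1$ and $x\in KC$. Every $m\times n$ pattern of $X$ occurs in every window of $x$ of each of the following sizes:

* **(a)** width $CQ^2n$ and height $C\,D\big(c/(Q^3n^2)\big)$;
* **(b)** infinite width and height $C\,D\big(c/(Qn^2)\big)$;
* **(c)** width $LQ^2n^4$ and height $L\,D\big(1/(LQn^2)\big)$, where $L=\exp\big(C\sqrt{m+\log n}\big)$.

By [1], part (a) alone gives width $C\,6^{0.475m}n$ and height $C\,6^{2.93m}n^{8.24}$. This improves all four of Siefken's exponents. The next theorem shows that the width in (a) and the height in (b) are optimal apart from the constants, however large the other dimension is.

**Theorem 2 (lower bounds).** For $m\ge1$ and $n\ge3$ there is an $m\times n$ pattern $P^*$ of $X$ such that:

* **(a)** some tiling in $X$ has an infinite vertical strip of width at least $cQ^2n$ with no copy of $P^*$;
* **(b)** some tiling in $X$ has an infinite horizontal strip of height $D\big(C/(Qn^2)\big)-1$ with no copy of $P^*$.

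**Theorem 3 (exact growth rates).**
$$\liminf_{n\to\infty}R(n)^{1/n}=\kappa^2=2.3396\ldots,\qquad \limsup_{n\to\infty}R(n)^{1/n}=\kappa^{\max(2,\,\mu-1)} .$$

By [1], it follows that $R(n)\le 5.752^n$ for large $n$. Also, $\lim R(n)^{1/n}$ exists if and only if $\mu\le3$. Granting the preprint [2], we therefore have
$$R(n)=\kappa^{2n+o(n)}.$$
None of our proofs uses [2].

**Theorem 4 (dynamics).** The set $X$ is the only minimal subset of $KC$, but $X\neq KC$. The system $KC$ has exactly one invariant probability measure $\nu$. For $n\ge 3$, the least $\nu$-measure of an $m\times n$ pattern of $X$ is $\asymp (Qn)^{-3}$.

Theorem 1 attains both lower bounds together, up to factors $(Qn)^{o(1)}$ outside and inside $D$, when $\log n=o(m)$ or $m=o(\log n)$. I do not know whether this is possible when $\log n\asymp m$.

### Method

The overall strategy is Siefken's: move vertically to a line with a suitable slope, located using Farey fractions, and then move horizontally. The main new ingredient is Lemma 10, which says that the terms of a short geometric progression cannot all be very well approximable by rationals. It lets us find a good slope among a few lines, without waiting for a prescribed tiny interval of slopes. The lower bounds come from an explicit rare pattern and a 3-adic choice of phase that avoids it.

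We write $\|y\|$ for the distance from $y$ to $\mathbb Z$.

## 2. Heights, slopes and phases

We use the form of the tile set found in [4, 5, 8]. A tile of *type* $\lambda$ has bottom, left, top and right labels $u,s,v,s'$ satisfying
$$\lambda u+s=v+s'.$$
The label $0'$ has numerical value $0$. The tiles are all solutions of the following two kinds.

* Type $\frac13$, six tiles: $u\in\{1,2\}$, $v\in\{0,1\}$ and $s,s'\in\{\frac03,\frac13,\frac23\}$.
* Type $2$, seven tiles: $u\in\{0,0',1\}$, $v\in\{0',1,2\}$, $s,s'\in\{-1,0\}$ and $(u,v)\ne(0',0')$.

The side labels of the two types count as different colours, so each row $j$ has a single type $\lambda_j$. A zero is primed exactly when the row below it has type 2.

Tile $(i,j)$ occupies $[i,i+1]\times[j,j+1]$, so row $j$ lies between *lines* $j$ and $j+1$. A pattern occurs *at* $(i,j)$ if its lower left tile is there. For $j\ge0$, let $a_j$ and $b_j$ count the rows of type $2$ and $\frac13$ among rows $0,\dots,j-1$.

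**Lemma 5.** For each tiling and each $m$ there are *heights* $h_0,\dots,h_m:\mathbb Z\to\mathbb Z$ such that
$$\begin{aligned}h_j(i+1)-h_j(i)&=\text{the label of line $j$ over }[i,i+1],\\ \lambda_jh_j(i)-h_{j+1}(i)&=\text{the left label of tile }(i,j).\end{aligned}\tag{1}$$
If two tilings have the same $m\times n$ pattern at the origin, their heights on $[0,n]$ differ by $l\,2^{a_j}3^{b_m-b_j}$ for a single integer $l$.

*Proof.* The tile equation is the consistency condition for (1). So each value of $h_0(0)$ determines a real solution, which is integral if all $h_j(0)$ are integers.

Suppose $h_0(0),\dots,h_j(0)$ are integers. If $\lambda_j=2$, so is $h_{j+1}(0)$. If $\lambda_j=\frac13$, we need $h_j(0)$ to lie in a prescribed class modulo 3. Adding $k3^{b_j}$ to $h_0(0)$ preserves the integrality already obtained and adds $k2^{a_j}$ to $h_j(0)$, so this can be arranged.

Two solutions for the same pattern differ by $z2^{a_j}3^{-b_j}$ with $z\in\mathbb Z$. Integrality at $j=m$ forces $3^{b_m}\mid z$. ∎

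The allowed side labels say exactly that
$$h_{j+1}=\lfloor h_j/3\rfloor\ \text{ if }\lambda_j=\tfrac13,\qquad h_j=\lfloor h_{j+1}/2\rfloor\ \text{ if }\lambda_j=2. \tag{2}$$

Let $x\in KC$ have slopes $\alpha_j$. Passing to the limit in the definition of $KC$ gives, for each line, a real $t$ with $0\le\alpha_ji+t-h_j(i)\le1$ for all $i$. By (2), $\alpha_{j+1}=\lambda_j\alpha_j$. The bottom labels show that $\alpha_j\le1$ if $\lambda_j=2$, and $1\le\alpha_j\le2$ if $\lambda_j=\frac13$.

Also $\alpha_j\ge\frac13$. This is clear if $\lambda_{j-1}$ or $\lambda_j$ is $\frac13$. If both are 2, then line $j+1$ has no zeros, so $\alpha_j\ge\frac12$.

Thus all slopes lie in $[\frac13,2]$, and
$$\log_6\alpha_j\equiv\log_6\alpha_0+j\theta\pmod 1.\tag{3}$$
This is the conjugacy to a rotation used in [4, 7, 8]. Since $\alpha_j/\alpha_0=6^{\theta j-b_j}\in[\frac16,6]$, we have
$$|b_j-\theta j|\le1,\qquad Q/2\le2^{a_m}\le2Q,\qquad Q/3\le3^{b_m}\le3Q.\tag{4}$$

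The *phases* of line $j$ form the nonempty closed interval
$$I_j=\{\tau\in\mathbb R:\ h_j(i)\le\alpha_j(i+\tau)\le h_j(i)+1\text{ for all }i\}.$$

**Lemma 6.** One of $I_j,I_{j+1}$ contains the other. If $\alpha_j$ is irrational, $I_j$ is a point. If $\alpha_j=p/q$ in lowest terms, then $|I_j|\le1/p$.

*Proof.* For integers $h$ and $k\ge1$, the inequalities $h\le y\le h+1$ imply $\lfloor h/k\rfloor\le y/k\le\lfloor h/k\rfloor+1$. With (2), this proves the first claim.

At an interior point of $I_j$ all the defining inequalities are strict. So the interior misses $\mathbb Z+\alpha_j^{-1}\mathbb Z$. This group is dense if $\alpha_j$ is irrational, and equals $p^{-1}\mathbb Z$ otherwise. ∎

We recall the standard construction of tilings [5, 6, 8]. Let $\alpha\in(\frac13,2)\setminus 2^{\mathbb Z}3^{\mathbb Z}$. Let $\alpha_j$ be the unique element of $(\frac13,2)\cap 2^j6^{\mathbb Z}\alpha$, and put $\lambda_j=\alpha_{j+1}/\alpha_j$. Suppose that the functions
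$$h_j(i)=\lfloor\alpha_j(i+\tau_j)\rfloor\qquad(j\in\mathbb Z)\tag{5}$$
satisfy (2). Then (1), with zeros primed above rows of type 2, defines a tiling in $KC$. Indeed, all labels lie in the required ranges. The pair $(0',0')$ does not arise, because $\lambda_{j-1}=\lambda_j=2$ implies $\alpha_{j+1}>1$.

Condition (2) holds when all $\tau_j$ equal one number $\tau$. Call this tiling $x_{\alpha,\tau}$. Moving the origin to $(i,j)$ turns it into $x_{\alpha_j,\tau+i}$.

The next lemma is a version of Siefken's parametrization, with a shorter proof.

**Lemma 7.** Let $x\in KC$ have irrational $\alpha=\alpha_0$, and let $m\ge1$. For some $\tau$, the tiling $x$ agrees on rows $0,\dots,m-1$ with $x_{\alpha,\tau}$ or with $\lim_{\tau'\uparrow\tau}x_{\alpha,\tau'}$. These two tilings differ in at most two columns.

*Proof.* By Lemma 6, $I_0=\dots=I_m=\{\tau\}$. Thus $h_j(i)=\lfloor\alpha_j(i+\tau)\rfloor$, except that $h_j(i)$ may be smaller by one when $\alpha_j(i+\tau)\in\mathbb Z$.

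There is at most one $i$ with $\alpha(i+\tau)\in\mathbb Q$. For this $i$, the indices $j$ with $2^{a_j}3^{-b_j}\alpha(i+\tau)\in\mathbb Z$ form an interval, because $a_j$ and $b_j$ are non-decreasing. By (2), the smaller value is taken either throughout that interval or nowhere in it. ∎

Consequently, the patterns of $X$ are exactly those that occur at the origin of some $x_{\alpha,\tau}$ with $\alpha$ irrational.

## 3. A criterion for the occurrence of a pattern

Fix an $m\times n$ pattern $P$ of $X$. It occurs at the origin of a tiling $x^P=x_{\alpha^P,\tau^P}$ with $\alpha^P$ irrational. Let $h_j^P$ be the heights (5) of $x^P$, and let $a_j,b_j$ refer to $x^P$. Put
$$a=a_m,\qquad b=b_m,\qquad N=500\,Qn.$$

**Lemma 8.** There is an interval $J\subset(\frac13,2)$ of radius $1/(48Qn^2)$, with rational centre $\alpha^*$, such that the following hold.

1. Every $x\in KC$ with $\alpha_0\in J$ has the same types as $x^P$ in rows $-1,\dots,m-1$.
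2. For each $\alpha\in J$ there is an open interval $U$ of length $1/(48Qn)$ such that
$$h_j^P(i)<2^{a_j}3^{-b_j}\alpha(i+\tau)<h^P_j(i)+1\qquad(\tau\in U,\ 0\le i\le n,\ 0\le j\le m).$$
3. The reduced denominator of $3^b/\alpha^*$ lies in $(N,50N)$.

*Proof.* Define the integers
$$A=3\cdot2^a,\qquad M_j=3\cdot2^{a-a_j}3^{b_j},\qquad g_i=\lfloor A\alpha^P(i+\tau^P)\rfloor .$$
Then $3Q/2\le A\le6Q$ and $h_j^P(i)=\lfloor g_i/M_j\rfloor$.

Let $F=(p/q,\,p'/q')$ be the interval between consecutive fractions of denominator at most $n$ that contains $A\alpha^P$. Then $p'q-pq'=1$ and $n<q+q'\le2n$. The mediant $\beta_0=(p+p')/(q+q')$ is at distance at least $1/(2n^2)$ from both ends of $F$. Since $F$ contains no integer, $F\subset(A/3,2A)$.

As $\gcd(p+p',p')=1$, we can choose $K\in\{1001,\dots,1006\}$ so that $u=K(p+p')+p'$ is coprime to 6. Put
$$v=K(q+q')+q',\qquad \alpha^*=\frac{u}{Av}.$$
We have $u(q+q')-v(p+p')=1$. Hence $\gcd(u,v)=1$ and $|u/v-\beta_0|<1/(8n^2)$. It follows that
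$$AJ\subset\Big[\beta_0-\frac1{4n^2},\ \beta_0+\frac1{4n^2}\Big]\subset F .$$

The fraction $3^b/\alpha^*=3^bAv/u$ is reduced. Since $Q/2<u/v<12Q$ and $1001n<v\le2013n$, part 3 follows.

The type of row $-1$ is decided by comparing $A\alpha_0$ with the integer $2A/3$. Inductively, the type of row $j$, for $0\le j<m$, is decided by comparing $A\alpha_0$ with the integer $M_j$. As $F$ contains no integer, part 1 follows.

For part 2, put $\beta=A\alpha$. The numbers $s$ with $g_i<\beta i+s<g_i+1$ for all $0\le i\le n$ form an interval. Its length, when positive, is the minimum of the functions
$$\phi_{ik}(\beta)=g_i+1-g_k-(i-k)\beta\qquad(0\le i,k\le n).$$
Each $\phi_{ik}$ is positive at $A\alpha^P$, and can vanish only at a fraction of denominator at most $n$. So it is positive on $F$, and therefore $\phi_{ik}(\beta_0)\ge1/(q+q')\ge1/(2n)$. Its slope is at most $n$ in absolute value, so $\phi_{ik}\ge1/(4n)$ on $AJ$.

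Since $\beta<12Q$, the numbers $\tau=s/\beta$ fill an interval of length at least $1/(48Qn)$. Dividing $g_i<\beta(i+\tau)<g_i+1$ by $M_j$ gives the required inequalities. ∎

Put $T=3QN$. Call a line *exceptional* if its slope is rational with reduced numerator at most $T$. For $\alpha>0$ define
$$\eta(\alpha)=\min_{1\le p\le N}\big\|p\,3^b/\alpha\big\|,$$
where $p$ runs over integers.

**Proposition 9.** Let $x\in KC$ have $\alpha_0\in J$, and suppose none of the lines $0,\dots,m$ is exceptional. Then $\eta(\alpha_0)>0$, and $P$ occurs in $x$ at $(k,0)$ for some
$$0\le k\le 9Q/\eta(\alpha_0)+1.$$

*Proof.* Write $\xi=3^b/\alpha_0\le9Q$ and $\eta=\eta(\alpha_0)$. If $\eta=0$, the numerator of $\alpha_0$ is at most $3^bN\le T$, which is excluded.

By Dirichlet's theorem there are coprime integers $r,q$ with $1\le q\le1/\eta$ and $|q\xi-r|<\eta\le 1/q$. The definition of $\eta$ forces $q>N$. For $0\le l<q$ we have $|l\xi-lr/q|<1/q$. Hence
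$$\text{any $q$ consecutive multiples of $\xi$ meet every open arc of length $3/q$ in }\mathbb R/\mathbb Z.\tag{6}$$

By Lemma 8, $x$ has the same types as $x^P$ in rows $-1,\dots,m-1$. Choose heights $h_j$ for $x$ and phases $\tau_j\in I_j$. Lemma 6 and the inequality $m\le Q$ give
$$|\tau_j-\tau_0|\le m/T<1/(144Qn)\qquad(0\le j\le m).$$

Let $U$ be the interval given by Lemma 8 for $\alpha_0$. Its open middle third $U'$ has length $1/(144Qn)>3/q$. Let $l_0$ be the least integer with $U'-\tau_0+l_0\xi\subset(0,\infty)$. By (6), for some $l_0\le l<l_0+q$ the interval $U'-\tau_0+l\xi$ contains an integer $k$. This integer satisfies $0\le k\le q\xi+1$.

Now $\tau_j+k-l\xi\in U$ for every $j$, and $\xi\alpha_j=2^{a_j}3^{b-b_j}$ is an integer. The strict inequalities of Lemma 8, together with $\tau_j\in I_j$, force
$$h_j(k+i)=h_j^P(i)+l\xi\alpha_j\qquad(0\le i\le n,\ 0\le j\le m).$$
The terms $l\xi\alpha_j$ cancel in (1), and the row types determine the primes. So $P$ occurs at $(k,0)$. ∎

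## 4. Rational approximation along a geometric progression

For real $N\ge500$ put
$$d=\big\lceil\sqrt{\log N}\,\big\rceil+1,\qquad Y=8N^{2/(d-1)},\qquad G=2\cdot4^dY .$$
Then $d\ge3$ and $G\le\exp(C\sqrt{\log N})$.

**Lemma 10.** Let $0<\xi\le N$ and $0<\delta\le1/(GN)$. There is $k\in\{0,\dots,d\}$ such that
$$\big\|p\,\xi(1+\delta)^k\big\|\ge\xi\delta^2/G\qquad\text{for all integers }1\le p\le N .$$

*Proof.* Put $\rho=1+\delta$. Suppose that for each $k$ there is an integer $1\le p_k\le N$ with $\|p_k\xi\rho^k\|<\xi\delta^2/G$. Let $\Delta$ be the forward difference operator.

*Step 1: an auxiliary sequence.* We find integers $c_0,\dots,c_d$, not all zero and with $|c_k|\le Y$, such that $B(k)=c_kp_k$ satisfies
$$\Delta^{d-1}B(0)=\Delta^dB(0)=0 .$$
This is the pigeonhole argument of Siegel's lemma. The two expressions are integer linear forms in the $c_k$. In each form, the absolute values of the coefficients sum to at most $2^dN$.

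Put $Y_1=\lfloor Y\rfloor+1$. On the $Y_1^{d+1}$ vectors in $\{0,\dots,Y_1-1\}^{d+1}$, the pair of forms takes at most $(2^dNY_1)^2$ values. Since $Y_1^{d-1}>8^{d-1}N^2\ge(2^dN)^2$, two vectors have the same image. Take their difference.

The integers $B_i=\Delta^iB(0)$, for $0\le i\le d$, are not all zero, and $|B_i|\le2^iYN$. Let $e\le d-2$ be the largest index with $B_e\ne0$, and put $s=e+2\le d$.

*Step 2: a number close to an integer.* Let
$$Z=\sum_{k=0}^s(-1)^{s-k}\binom sk c_kp_k\,\xi\rho^k .$$
Our assumption gives
$$\|Z\|\le2^dY\,\xi\delta^2/G<\xi\delta^2/2 .\tag{7}$$

*Step 3: the size of $Z$.* Let $E=1+\Delta$ be the shift operator. Since $\rho E-1=\rho\Delta+\delta$,
$$Z=\xi\,\big((\rho E-1)^sB\big)(0)=\xi\delta^2\sum_{i=0}^{e}\binom si B_i\,\rho^i\,\delta^{e-i}.$$
As $\rho\le 3/2$, we have
$$\sum_{i=0}^e\binom si|B_i|\rho^i\le YN(1+2\rho)^s\le GN/2 .$$
In the sum for $Z$, the term $i=e$ has absolute value at least 1. The other terms contribute at most $\delta GN/2\le\frac12$. Therefore
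$$\xi\delta^2/2\le|Z|\le\xi\delta^2GN/2\le1/2 .$$
So $\|Z\|=|Z|\ge\xi\delta^2/2$, contradicting (7). ∎

## 5. Proof of Theorem 1

Fix $P$ and keep the notation of §3.

We first dispose of the exceptional lines. If lines $j<j'$ are exceptional, then $\alpha_{j'}/\alpha_j=2^u/3^v$ with $u,v\ge0$ and $u+v=j'-j$. Both slopes have numerator at most $T$ and denominator at most $3T$. Thus $2^{j'-j}\le2^u3^v\le9T^4$. So all exceptional lines lie in one interval of length $O(m+\log n)$.

If $H\ge Qn^2$, every window of height $CH$ therefore contains $H+m$ consecutive non-exceptional lines. Suppose that one of the first $H$ of them has slope $\alpha\in J$. Apply Proposition 9 with the origin on that line, at the left edge of the window. It produces a copy of $P$ within width
$$9Q/\eta(\alpha)+n+1<\infty .\tag{8}$$

It remains to find a suitable slope among any $H$ consecutive lines. By (3), among any $D(\varepsilon)$ consecutive lines, $\log_6\alpha_j$ visits every open arc of length $\varepsilon$. The map $\log_6$ sends a subinterval of $(\frac13,2)$ of length $y$ to an interval of length more than $y/4$.

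**Part (b).** Take $H=D\big(1/(96Qn^2)\big)$. Some slope lies in $J$, which is enough.

**Part (a).** Suppose $|\alpha-\alpha^*|\le1/(2700QN^2)$. Then $\alpha\in J$, and
$$|3^b/\alpha-3^b/\alpha^*|\le27Q|\alpha-\alpha^*|\le1/(100N^2).$$
Part 3 of Lemma 8 gives $\eta(\alpha^*)\ge1/(50N)$, so $\eta(\alpha)\ge1/(100N)$. Such a slope occurs among any $H=D\big(c/(Q^3n^2)\big)$ consecutive lines. The width (8) is $O(Q^2n)$.

**Part (c).** Take $d$ and $G$ from §4, and put $\varepsilon=1/(10GNn)$. Choose $0\le q<D(\varepsilon)$ with $q\theta\equiv-\omega\pmod1$ for some $\omega\in(\varepsilon,2\varepsilon)$. Define $\delta$ by $1+\delta=6^\omega$. Then
$$\varepsilon\le\delta\le5\omega\le1/(GN).$$

The interval $\log_6J$ has length more than $1/(96Qn^2)\ge(2d+1)\varepsilon$. Among the first $D(\varepsilon)$ lines, choose $j$ with $\log_6\alpha_j$ in this interval and within $\varepsilon$ of its upper end. By (3),
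$$\alpha_{j+kq}=\alpha_j(1+\delta)^{-k}\in J\qquad(0\le k\le d).$$

Apply Lemma 10 to $\xi=3^b/\alpha_j\in[Q/6,9Q]$. For some $k$ we obtain
$$\eta(\alpha_{j+kq})\ge Q\varepsilon^2/(6G).$$
So we may take $H=(d+1)D(\varepsilon)$, and the width (8) is $O(G/\varepsilon^2)=O(G^3Q^2n^4)$. Since $\log G=O(\sqrt{m+\log n})$, this proves (c). ∎

## 6. Proof of Theorem 2

### A rare pattern

**Lemma 11.** Let $m\ge1$ and $n\ge3$. There exist an $m\times n$ pattern $P^*$ of $X$, an interval $V\subset(1,2)$, integers $t$ and $b\ge0$, and a real $\ell>0$, with
$$|V|\asymp\frac1{Qn^2},\qquad3^b\asymp Q,\qquad\ell\asymp\frac1{Qn},$$
such that any occurrence of $P^*$ at $(i,j)$ in a tiling $x_{\alpha,\tau}$ implies
$$\alpha_j\in V\qquad\text{and}\qquad\alpha_j(i+\tau)\in(t-\ell,t)+3^b\mathbb Z .\tag{9}$$

*Proof.* Let $q\ge3$ be the largest odd integer not exceeding $n$. Put
$$i_0=(q-1)/2,\qquad a=\max\big(0,\lfloor(1-\theta)m\rfloor-1\big).$$
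Then $2^a\asymp Q$. Choose $p\in(q,2q)$ with $2^ai_0p\equiv1\pmod q$.

No number $2^u3^{-v}p/q$ with $u,v\ge0$ equals 1. Hence the types of rows $0,\dots,m-1$ are the same for all slopes sufficiently near $p/q$. For these types, (4) gives $a_m\ge a$. Choose $m'\le m$ with $a_{m'}=a$, and put $b=b_{m'}$. Then $3^b\asymp2^a\asymp Q$.

Since $2^a$ is invertible modulo $3^b$, there are integers $t,z$ with
$$2^a(t+i_0p/q)=3^bz+1/q .$$
For parameters $(\alpha,\tau)$, consider the affine function
$$w(i)=t+ip/q-\alpha(i+\tau).$$
Choose an irrational $\alpha$ sufficiently near $p/q$, and then $\tau$, so that $0<w<1/(2^aq)$ on $[0,q]$. Let $P^*$ be the $m\times n$ pattern at the origin of $x_{\alpha,\tau}$. Its heights satisfy
$$h_0(0)=t-1,\qquad h_0(q)=t+p-1,\qquad h_{m'}(i_0)=z.\tag{10}$$

Now let $(\alpha,\tau)$ be any parameters for which $P^*$ occurs at the origin. By Lemma 5, we may assume that (10) holds, after changing $\tau$ by a multiple of $3^{b_m}/\alpha$. This does not change $\alpha\tau$ modulo $3^b$. From (10),
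$$w(0)>0,\qquad w(q)>0,\qquad w(i_0)\le1/(2^aq).$$
But $w(i_0)$ is a convex combination of $w(0)$ and $w(q)$, with both weights at least $\frac13$. So $w(0)$ and $w(q)$ lie in $(0,\ell)$, where $\ell=3/(2^aq)\le 1$.

Hence $\alpha\tau\in(t-\ell,t)$ and $|\alpha-p/q|<\ell/q$. Take $V=\big((p-\ell)/q,\,(p+\ell)/q\big)$. Translating the origin gives (9). ∎

Let $\varepsilon=|V|$. The arc $\log_6V$ has length strictly less than $\varepsilon$.

### Part (b)

The points $j\theta$ with $0\le j<D(\varepsilon)-1$ miss some open arc of length $\varepsilon$. By (3), there is an interval of values of $\alpha$ for which $\alpha_j\notin V$ for all these $j$. Choose an irrational one. By (9), the corresponding rows of $x_{\alpha,0}$ contain no copy of $P^*$.

### Part (a)

We may assume that $Qn$ is large. For the finitely many other pairs $(m,n)$, decrease $c$ and use a strip of width 1.

Put $W=\lfloor3^b/(3\ell)\rfloor\asymp Q^2n$. Fix an irrational $\alpha\in(\frac13,2)$, and let $\alpha_j,a_j,b_j$ now refer to the tilings $x_{\alpha,\tau}$. The integer $b$ remains that of Lemma 11. List the indices $j\ge0$ with $\alpha_j\in V$ as $j_1<j_2<\cdots$.

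These indices are far apart. Indeed, $\|(j_{k+1}-j_k)\theta\|<\varepsilon$. By [1], $\|s\theta\|\ge cs^{-5}$ for all integers $s\ge1$. So $j_{k+1}-j_k\ge c(Qn^2)^{1/5}$. By (4), the number $v_k=b_{j_{k+1}}-b_{j_k}$ is at least $\theta(j_{k+1}-j_k)-2$. For large $Qn$ it follows that
$$3^{v_k}\ge3^b/\ell .\tag{11}$$

In the circle $\mathbb R/3^b\mathbb Z$, define
$$E_k=\bigcup_{0\le i<W}\big((t-\ell,t)-i\alpha_{j_k}\big).$$
We claim that for every $k$ there is $\tau$ with $\alpha_{j_r}\tau\notin E_r$ for all $r\le k$. For $k=1$ this holds because $W\ell<3^b$.

Suppose $\tau$ works for $k$. Replace it by $\tau+z\,3^{b+b_{j_k}}/\alpha$, with $z\in\mathbb Z$. This adds
$$z\,2^{a_j}3^{\,b+b_{j_k}-b_j}$$
to $\alpha_j\tau$. For $j\le j_k$ the change is a multiple of $3^b$, so the earlier conditions are preserved.

For $j=j_{k+1}$, varying $z$ produces $3^{v_k}$ equally spaced points of the circle. By (11), the number of them in $E_{k+1}$ is at most
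$$W\big(\ell\,3^{v_k-b}+1\big)\le2W\ell\,3^{v_k-b}<3^{v_k}.$$
So some $z$ works, and the claim follows.

By (9), there are arbitrarily tall windows of width $W$ in tilings of $X$ with no copy of $P^*$. Compactness gives an infinite vertical strip. ∎

## 7. Proof of Theorem 3

Theorems 1(c) and 2, with $m=n\ge3$, give
$$\max\Big\{cn\kappa^{2n},\,D\big(C\kappa^{-n}n^{-2}\big)\Big\}\le R(n)\le e^{C\sqrt n}\max\Big\{\kappa^{2n},\,D\big(\kappa^{-n}e^{-C\sqrt n}\big)\Big\}.\tag{12}$$

Let $p_k/q_k$ be the continued fraction convergents of $\theta$. We use the standard facts
$$\Big|\theta-\frac{p_k}{q_k}\Big|<\frac1{q_kq_{k+1}},\qquad\limsup_{k\to\infty}\frac{\log q_{k+1}}{\log q_k}=\mu-1 .$$
The first implies
$$D(3/q_k)\le q_k,\qquad D\big(1/(2q_k)\big)>q_{k+1}/2 .\tag{13}$$
The upper bound follows as in (6). For the lower bound, let $0\le j\le q_{k+1}/2$. The points $j\theta$ are displaced from $jp_k/q_k$ in one direction, by less than $1/(2q_k)$. So they miss an open arc of length $1/(2q_k)$.

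**The upper limit.** Given a small $\varepsilon$, choose $k$ with $q_k<3/\varepsilon\le q_{k+1}$. Then $D(\varepsilon)\le q_{k+1}\le\varepsilon^{-(\mu-1)-o(1)}$. By (12),
$$\limsup R(n)^{1/n}\le\kappa^{\max(2,\mu-1)}.$$
Conversely, given $k$, let $n$ be least with $C\kappa^{-n}n^{-2}\le1/(2q_k)$. Then $n\log\kappa\sim\log q_k$, and (12) and (13) give $R(n)>q_{k+1}/2$. So the upper limit is at least $\kappa^{\mu-1}$. It is also at least $\kappa^2$, by (12).

**The lower limit.** It is at least $\kappa^2$, by (12). Given a large $k$, let $n$ be greatest with $\kappa^ne^{C\sqrt n}\le q_k/3$. By (13),
$$D\big(\kappa^{-n}e^{-C\sqrt n}\big)\le q_k=\kappa^{n+o(n)}.$$
Along these $n$, (12) gives $R(n)\le\kappa^{2n+o(n)}$. ∎

## 8. Proof of Theorem 4

**The minimal subset.** By Theorem 1, every tiling in $KC$ contains every pattern of $X$. So every orbit closure in $KC$ contains $X$. Hence $X$ is minimal, and it is the only minimal subset.

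**A tiling in $KC\setminus X$.** In (5) take $\alpha=2/5$, with $\tau_j=0$ for $j\le0$ and $\tau_j=1/4$ for $j\ge1$. On line 0 the two phases give the same heights, since
$$\lfloor2i/5\rfloor=\lfloor2i/5+1/10\rfloor\qquad(i\in\mathbb Z).$$
So (2) holds for every $j$, and we obtain a tiling in $KC$. Some of its heights are:

| $i$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $h_1(i)=\lfloor(4i+1)/5\rfloor$ | 1 | 1 | 2 | 3 | 4 | 5 |
| $h_0(i)=\lfloor2i/5\rfloor$ | 0 | 0 | 1 | 1 | 2 | 2 |
| $h_{-1}(i)=\lfloor6i/5\rfloor$ | 1 | 2 | 3 | 4 | 6 | 7 |

Suppose this $2\times5$ pattern occurred in $X$. By Lemmas 5 and 7, there would be an affine function $y$ with $h_1=\lfloor2y\rfloor$ and $h_{-1}=\lfloor3y\rfloor$ at $i=1,\dots,6$. Then $y(1)\ge\frac12$, $y(6)\ge\frac52$ and $y(4)<\frac53$. But
$$y(4)=\frac{2y(1)+3y(6)}5\ge\frac{17}{10}>\frac53 .$$
So $X\neq KC$. The step of [8] that fails for $KC$ is the assertion that the basic construction there produces every finite pattern of $KC$.

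**Unique ergodicity.** Let $\nu$ be an invariant probability measure on $KC$; one exists by compactness. By (3) and the unique ergodicity of irrational rotations, $\log_6\alpha_0$ is uniformly distributed modulo 1. In particular, $\alpha_0$ is almost surely irrational.

Fix an $m\times n$ pattern $P$ and an irrational $\alpha$. Consider the set of $\tau$ for which $P$ occurs at the origin of $x_{\alpha,\tau}$. It has the irrational period $3^{b_m}/\alpha$, and consists of finitely many intervals in each period. Let $F_P(\alpha)$ be its density.

The integers are equidistributed modulo this period. By Lemma 7, in every $x\in KC$ with $\alpha_0=\alpha$, the set of $i$ such that $P$ occurs at $(i,0)$ has density $F_P(\alpha)$. Horizontal invariance and bounded convergence give
$$\nu(P)=\frac1{\log6}\int_{1/3}^2F_P(\alpha)\,\frac{d\alpha}{\alpha}.$$
This formula determines $\nu$.

**The least frequency.** If $P$ is a pattern of $X$, Lemma 8 gives $F_P\ge c/(Q^2n)$ on an interval of length $1/(24Qn^2)$. Hence $\nu(P)\ge c(Qn)^{-3}$.

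By Lemma 11, $F_{P^*}$ vanishes outside $V$ and is at most $\ell/3^b$ on $V$. Hence $\nu(P^*)\le C(Qn)^{-3}$. ∎
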